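# On the nonsymmetric Askey–Wilson kernel and its $q$-Fourier transformation

Claude

*Autonomous unpublished manuscript*

**Abstract**

Askey, Rahman and Suslov computed a nonsymmetric Poisson kernel for the Askey–Wilson polynomials. From their formula they deduced the orthogonality of the kernels and the inversion of a $q$-Fourier transformation. We give short, independent proofs of the formula and of these consequences. The formula is a threefold average of a single ${}_8\phi_7$ series. The orthogonality and the inversion need no $q$-series identities beyond the two $q$-Saalschütz sums and the orthogonality of the polynomials. We also supply a missing convergence condition and correct the coefficients of the higher mass points.

**1. Introduction.** The Hermite functions $\Psi_n$ diagonalize the Fourier transform, with eigenvalues $i^n$. Its kernel is therefore the value at $t=i$ of Mehler's sum
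$$\sum_{n=0}^\infty t^n\,\Psi_n(x)\Psi_n(y),\tag{1.1}$$
and inversion amounts to the cancellation of $t^n$ against $t^{-n}$. Wiener [14] based the $L^2$ theory on this fact. The idea was carried over to the continuous $q$-Hermite polynomials in [1] and to the Askey–Wilson polynomials in [11]. Askey, Rahman and Suslov [2] then allowed different parameters in the two factors of (1.1). They found an explicit formula for the kernel, complex and real orthogonality relations, and an inversion formula. A limiting case of their kernel was rederived in [10]. A further paper on it is announced in [13]; we have not seen that work.

The proof in [2] imports from Rahman and Verma [12] an expansion of a ${}_6\phi_5$ series into three double series, and integrates it twice. The poles and residues are extracted from the result by more transformations. The delta function is obtained by summing the kernel at $t=1$ and comparing it with the $q$-Hermite kernel.

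Three observations shorten this work.

1. Like the two polynomials, $t^n$ is a moment of a discrete measure. Treating the three factors alike completes the ${}_6\phi_5$ to an ${}_8\phi_7$, and one application of Bailey's formula produces all three parts of the kernel.
2. The poles and residues can be read from the behaviour of the $n$th term of the kernel as $n\to\infty$. The explicit formula is not needed for them.
3. The position of the poles alone forces the symmetric kernel to be dominated by the Chebyshev kernel. This gives the delta function without any summation or positivity.

Several ingredients are not new. The use of $q$-integrals for the polynomials comes from [12] and [2], and moment methods for bilinear sums are developed in [7]. The indented contours and the evaluation of $U_\ell$ in section 6 follow [2]. Our formula for $t^n$ is a special case of a quadratic transformation of Gasper and Rahman [4], [5, §3.4], for which we give a direct proof. The asymptotics of the polynomials go back to [8] and [6]. A treatment of approximate identities by positivity can be found in [9]. We know [11] and [12] only through the account in [2].

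Section 2 fixes the notation and section 3 states the results. The explicit formula is proved in sections 4–6. The orthogonality and inversion formulas are proved in sections 7–9, which do not use sections 5 and 6. In section 10 we test the masses on a special case.

**2. The Askey–Wilson polynomials.** Let $0<q<1$. We use the notation of [5] but omit the base, so that $(a)_n=(a;q)_n$, and every ${}_3\phi_2$ and ${}_4\phi_3$ has argument $q$. A symbol $z^\pm$ inside a product stands for both $z$ and $1/z$. Throughout,
$$x=\tfrac12(z+z^{-1}),\qquad y=\tfrac12(w+w^{-1}),\qquad [z]=\max(|z|,|z|^{-1}),$$
and $\Omega=\{z\ne0: z^2\notin q^{\mathbb Z}\}$. The symbol $\operatorname{idem}(z;1/z)$ repeats the preceding expression with $1/z$ for $z$.

Let $\lambda=(a,b,c,d)$ have nonzero entries in $(-1,1)$, and put
$$p_n^\lambda(x)={}_4\phi_3\!\left[{q^{-n},\,abcdq^{n-1},\,az,\,a/z\atop ab,\,ac,\,ad}\right],\tag{2.1}$$
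$$\chi^\lambda(z)=\frac{(a/z,b/z,c/z,d/z)_\infty}{(z^{-2})_\infty},\qquad \Delta^\lambda(z)=\frac1{\chi^\lambda(z)\chi^\lambda(1/z)},\qquad\rho^\lambda(x)=\frac{\Delta^\lambda(z)}{\sqrt{1-x^2}}.$$
By [3], $\int_{-1}^1p_m^\lambda p_n^\lambda\rho^\lambda\,dx=\delta_{m,n}/h_n^\lambda$, where
$$h_n^\lambda=\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{2\pi(abcd)_\infty}\,\frac{(1-abcdq^{2n-1})(abcd/q,ab,ac,ad)_n}{(1-abcd/q)(q,bc,bd,cd)_n}\,a^{-2n}.$$

We shall quote a few classical formulas. For $z\in\Omega$ let
$$J_z[\varphi]=\frac1{(z^{-2})_\infty}\sum_{\ell=0}^\infty\frac{q^\ell\,\varphi(zq^\ell)}{(q,qz^2)_\ell}+\operatorname{idem}(z;1/z).$$
This is $\int_z^{1/z}(quz^\pm)_\infty\varphi(u)\,d_qu$ divided by $(1-q)z^{-1}(q,q/z^2,z^2)_\infty$. The terminating and nonterminating $q$-Saalschütz sums [5, (II.12), (2.10.18)] are
$${}_3\phi_2\!\left[{A,\,B,\,q^{-n}\atop C,\,ABq^{1-n}/C}\right]=\frac{(C/A,C/B)_n}{(C,C/AB)_n},\tag{2.2}$$
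$$J_z\!\left[\frac{(acdu)_\infty}{(au,cu,du)_\infty}\right]=\frac{(ac,ad,cd)_\infty}{(az^\pm,cz^\pm,dz^\pm)_\infty}.\tag{2.3}$$

The remaining formulas are used only in section 6. The terminating ${}_6\phi_5$ sum [5, (II.21)] is
$${}_6W_5(A;B,C,q^{-n};q,Aq^{n+1}/BC)=\frac{(Aq,Aq/BC)_n}{(Aq/B,Aq/C)_n}.\tag{2.4}$$
Write $W(A;B,C,D,E,F)$ for the ${}_8W_7$ series with argument $Z=A^2q^2/BCDEF$, continued analytically when $|Z|\ge1$. Bailey's formula [5, (III.36)] is
$$\begin{aligned}W={}&\frac{(Aq,Aq/DE,Aq/DF,Aq/EF)_\infty}{(Aq/D,Aq/E,Aq/F,Aq/DEF)_\infty}\,{}_4\phi_3\!\left[{Aq/BC,\,D,\,E,\,F\atop Aq/B,\,Aq/C,\,DEF/A}\right]\\&+\frac{(Aq,Aq/BC,D,E,F,BZ,CZ)_\infty}{(Aq/B,Aq/C,Aq/D,Aq/E,Aq/F,Z,DEF/Aq)_\infty}\,{}_4\phi_3\!\left[{Aq/DE,\,Aq/DF,\,Aq/EF,\,Z\atop BZ,\,CZ,\,Aq^2/DEF}\right].\end{aligned}\tag{2.5}$$
If $b_1b_2=a_1a_2a_3a_4$, then $J_z\big[(b_1u,b_2u)_\infty/(a_1u,a_2u,a_3u,a_4u)_\infty\big]$ equals each of
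$$\frac{(a_1a_2,a_1a_3,a_2a_3,b_1/z,b_2/z)_\infty}{(a_1z^\pm,a_2z^\pm,a_3z^\pm,a_4/z,a_1a_2a_3/z)_\infty}\,W\!\Big(\frac{a_1a_2a_3}{qz};\frac{a_1}z,\frac{a_2}z,\frac{a_3}z,\frac{b_1}{a_4},\frac{b_2}{a_4}\Big),\tag{2.6}$$
$$\frac{(a_1a_3,a_2a_3,a_3a_4,b_2/a_3,b_1z^\pm)_\infty}{(a_1z^\pm,a_2z^\pm,a_3z^\pm,a_4z^\pm,a_3b_1)_\infty}\,W\!\Big(\frac{a_3b_1}q;a_3z,\frac{a_3}z,\frac{b_1}{a_1},\frac{b_1}{a_2},\frac{b_1}{a_4}\Big).\tag{2.7}$$
The first is [5, (2.10.19)]. The second is its transform under [5, (III.23)], with $a_3/z$ and $b_1/a_4$ as the two unchanged parameters.

**3. The nonsymmetric kernel and the results.** Let $\mu=(\alpha,\beta,\gamma,\delta)$ be a second set of parameters of the same kind, with
$$\alpha\gamma=ac,\qquad\beta\delta=bd.\tag{3.1}$$
The kernel is
$$P_t^{\lambda,\mu}(x,y)=h_0^\lambda K_t=\sum_{n=0}^\infty h_n^\lambda\,t^n\,p_n^\lambda(x)\,p_n^\mu(y).\tag{3.2}$$
Put $r=ct/\gamma$, $r_k=rq^k$ and $\nu=\alpha\beta/b$, and let $\epsilon$ be either square root of $abcd$.

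*The explicit formula.* Suppose that $x,y\in(-1,1)$, that $|q\epsilon|<|ad|$, and that no denominator below vanishes. Then $K_t=K^{(1)}+K^{(2)}+K^{(3)}$ as meromorphic functions of $t\neq0$, where
$$K^{(1)}=(1-t^2)\frac{(qt\epsilon)_\infty}{(t/\epsilon)_\infty}\sum_{k=0}^\infty\frac{(-\epsilon,\epsilon q^{1/2},-\epsilon q^{1/2},\epsilon/ad)_k}{(q,bc,qt\epsilon,q\epsilon/t)_k}q^k\sum_{\ell=0}^k\frac{(q^{-k},\epsilon,ad)_\ell}{(q,adq^{1-k}/\epsilon)_\ell}q^\ell U_\ell,\tag{3.3}$$
$$\begin{aligned}K^{(2)}={}&\frac{(\epsilon^2,\epsilon/ad,t,t\epsilon/ad)_\infty}{(\epsilon,bc,t/ad,\epsilon/t)_\infty}\sum_{k=0}^\infty\frac{(-t,tq^{1/2},-tq^{1/2},t/ad)_k}{(q,qt^2,t\epsilon/ad,qt/\epsilon)_k}q^k\\&\cdot\sum_{\ell=0}^\infty\frac{(\epsilon q^{-k}/t,\epsilon,ad)_\ell}{(q,adq^{1-k}/t)_\ell}q^\ell U_\ell,\end{aligned}\tag{3.4}$$
$$K^{(3)}=\frac{(\epsilon^2,ad)_\infty}{(bc,ad/t)_\infty}\sum_{k=0}^\infty\frac{(t,\epsilon/ad,t\epsilon/ad)_k}{(q,qt/ad)_k}q^k\,{}_4\phi_3\!\left[{q^{-k},\,-t,\,tq^{1/2},\,-tq^{1/2}\atop qt^2,\,t\epsilon/ad,\,adq^{1-k}/\epsilon}\right]V_k,\tag{3.5}$$
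and
$$\begin{aligned}U_\ell={}&\frac{(az,c\nu,d\nu,acd/z)_\infty}{(ac,ad,\nu z,cd\nu/z)_\infty}\,\frac{(\alpha w^\pm,\nu z^\pm,cd\nu/z)_\ell}{(\alpha\beta,\alpha\delta,\alpha/\delta,c\nu,d\nu,acd/z)_\ell}\\&\cdot\sum_{m=0}^\ell\frac{1-\delta q^{2m-\ell}/\alpha}{1-\delta q^{-\ell}/\alpha}\,\frac{(\delta q^{-\ell}/\alpha,q^{1-\ell}/\alpha\beta,q^{1-\ell}/c\nu,q^{-\ell},\delta w^\pm,dz^\pm)_m}{(q,\beta\delta,cd,q\delta/\alpha,q^{1-\ell}w^\pm/\alpha,q^{1-\ell}z^\pm/\nu)_m}\Big(\frac{bcq}{\alpha\delta}\Big)^mW_{\ell m},\\W_{\ell m}={}&W(cd\nu q^{\ell-1}/z;\,c/z,\,dq^m/z,\,\nu q^{\ell-m}/z,\,cdq^\ell,\,\nu/a),\end{aligned}\tag{3.6}$$
$$\begin{aligned}V_k={}&\frac{(a/z,c/z,d/z,br_kw^\pm)_\infty}{(ac,ad,cd,\alpha\beta,b\delta r_k,z^{-2})_\infty}\sum_{\ell=0}^\infty\frac{(az,cz,dz)_\ell}{(q,qz^2)_\ell}q^\ell\,\frac{(\gamma r_{k+\ell}z,\delta r_{k+\ell}z,\nu zq^\ell)_\infty}{(r_{k+\ell}zw^\pm)_\infty}\\&\cdot W(b\delta r_k/q;\,\delta w,\,\delta/w,\,br_k/\alpha,\,br_k/\beta,\,bq^{-\ell}/z)+\operatorname{idem}(z;1/z).\end{aligned}\tag{3.7}$$
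These are [2, (3.9)–(3.12)], with $-\epsilon$ for $\epsilon$. The condition $|q\epsilon|<|ad|$ is not stated there, but (3.4) diverges in general without it (see section 6). It is not assumed in the rest of this section.

*The poles.* Define formal power series in $X$ by
$$\Phi(X;z;a,b,c,d)=\sum_{\ell=0}^\infty\frac{(az,cz,dz,bq^{-\ell}/z)_\ell}{(q,qz^2)_\ell}(qX)^\ell\,\frac{(acdzq^\ell X)_\infty}{(bq^{-\ell}X/z)_\infty},$$
$$\begin{aligned}\sum_{j=0}^\infty C_j^{\lambda,\mu}(z,w)X^j={}&\frac{(ab,ad)_\infty}{(\alpha\beta,\alpha\delta)_\infty}\chi^\lambda(z)\chi^\mu(w)\,\frac{(1-\epsilon^2X^2/q)(qX,bcX)_\infty}{(\epsilon^2X/q,adX)_\infty}\\&\cdot\Phi(X;z;a,b,c,d)\,\Phi(X;w;\alpha,\gamma,\beta,\delta).\end{aligned}\tag{3.8}$$
Thus $C_j^{\lambda,\mu}/C_0^{\lambda,\mu}$ is an explicit Laurent polynomial divided by $(qz^2,qw^2)_j$. We shall show that
$$(rz^\pm w^\pm)_\infty\,P_t^{\lambda,\mu}(x,y)\quad\text{is an entire function of }(t,x,y),\tag{3.9}$$
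and that for $z,w\in\Omega$ the singular term at $r_jzw=1$ is $C_j^{\lambda,\mu}(z,w)/2\pi(1-r_jzw)$.

*Orthogonality and inversion.* Let $t=e^{i\tau}$, $0<\tau<\pi$, and $|c|<|\gamma|$, so that $|r|<1$. The $q$-Fourier transform of a bounded measurable function $g$ is
$$f(x)=\int_{-1}^1P_t^{\lambda,\mu}(x,y)\,g(y)\,\rho^\mu(y)\,dy.\tag{3.10}$$
By (3.9) it is analytic for $[z]<1/|r|$.

The inverse requires a contour. Given $t'\ne0$ and $y\in(-1,1)$, put $r'=\gamma t'/c$ and
$$S=\{r'wq^j,\ r'q^j/w,\ aq^j,\ bq^j,\ cq^j,\ dq^j:\ j\ge0\}.$$
Suppose that $F(x)$ is analytic for $[z]<R$, where $R>\max(1,|r'|)$, and that $S\cap S^{-1}=\emptyset$. Let $\Gamma$ be a cycle in this annulus that winds once around $0$ and each point of $S$, and around no point of $S^{-1}$. We set
$$\int_\Gamma P_{t'}^{\mu,\lambda}(y,x)F(x)\rho^\lambda(x)\,dx=\frac1{2i}\oint_\Gamma P_{t'}^{\mu,\lambda}(y,x)F(x)\Delta^\lambda(z)\frac{dz}z.$$
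Integrals in $y$ are defined in the same way, with $z$ and $\mu$ in place of $w$ and $\lambda$ in $S$.

Let $0<\sigma<1$. The complex orthogonality and the inversion formula are
$$\int_\Gamma P_t^{\lambda,\mu}(x,y)\,P_{\sigma/t}^{\mu,\lambda}(y,x')\,\rho^\mu(y)\,dy=P_\sigma^{\lambda,\lambda}(x,x')\ \longrightarrow\ \frac{\delta(x-x')}{\rho^\lambda(x)}\quad(\sigma\to1^-),\tag{3.11}$$
$$g(y)=\lim_{\sigma\to1^-}\int_\Gamma P_{\sigma/t}^{\mu,\lambda}(y,x)\,f(x)\,\rho^\lambda(x)\,dx.\tag{3.12}$$
The first limit holds against any bounded measurable test function that is continuous at $x$. The second holds wherever $g$ is continuous.

If $q^{1-N}<\sigma|\gamma/c|<q^{-N}$, these take a real form. In (3.12), with $z_j=rwq^{-j}/\sigma$ and $x_j=\frac12(z_j+z_j^{-1})$,
$$\int_\Gamma=\int_{-1}^1+\sum_{j=0}^{N-1}\Big\{C_j^{\mu,\lambda}(1/w,z_j)\,\Delta^\lambda(z_j)\,f(x_j)+\operatorname{idem}(w;1/w)\Big\}.\tag{3.13}$$
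In (3.11), with $x'=\frac12(z'+1/z')$, $w_j=rz'q^{-j}/\sigma$ and $y_j=\frac12(w_j+w_j^{-1})$,
$$\int_\Gamma=\int_{-1}^1+\sum_{j=0}^{N-1}\Big\{C_j^{\mu,\lambda}(w_j,1/z')\,\Delta^\mu(w_j)\,P_t^{\lambda,\mu}(x,y_j)+\operatorname{idem}(z';1/z')\Big\}.\tag{3.14}$$
The contour can fail to exist only when $y$, respectively $x'$, equals $\pm\cos\tau$. The real forms remain valid there.

Equations (3.11)–(3.14) correspond to (10.6), (13.8), (13.10) and (12.4) of [2], where the limit is taken by moving the parameters rather than $\sigma$. Some limit is unavoidable, since at $\sigma=1$ the point $z_0$ lies on the boundary of the annulus in which $f$ is analytic. However, $f$ has radial limits almost everywhere on that boundary. Consequently, if $q^{1-N}<|\gamma/c|<q^{-N}$ and $g$ is bounded and continuous on $(-1,1)$, the right side of (3.13) with $\sigma=1$ equals $g(y)$ for almost every $y$.

**4. The polynomials as moments.** Define an average over the points $u=z^{\pm1}q^\ell$ by
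$$\begin{aligned}\langle F\rangle_x&=\frac{(az^\pm,cz^\pm,dz^\pm)_\infty}{(ac,ad,cd)_\infty}\,J_z\!\left[\frac{(acdu)_\infty}{(au,cu,du)_\infty}F(u)\right]\\&=\frac{(a/z,c/z,d/z)_\infty}{(ac,ad,cd,z^{-2})_\infty}\sum_{\ell=0}^\infty\frac{(az,cz,dz)_\ell}{(q,qz^2)_\ell}q^\ell(acdzq^\ell)_\infty F(zq^\ell)+\operatorname{idem}(z;1/z).\end{aligned}\tag{4.1}$$
Let $\langle\,\cdot\,\rangle_y$ be the average over $v=w^{\pm1}q^\ell$ obtained by replacing $(z;a,b,c,d)$ with $(w;\alpha,\gamma,\beta,\delta)$. Formula (2.3), with $aq^i,dq^j$ for $a,d$, gives
$$\Big\langle\frac{(au)_i(du)_j}{(acdu)_{i+j}}\Big\rangle_x=\frac{(az^\pm)_i(dz^\pm)_j}{(ac)_i(ad)_{i+j}(cd)_j}.\tag{4.2}$$
Insert the case $j=0$ in (2.1) and sum by (2.2):
$$p_n^\lambda(x)=\Big\langle{}_3\phi_2\!\left[{q^{-n},\,abcdq^{n-1},\,au\atop ab,\,acdu}\right]\Big\rangle_x=\frac{(cd)_n}{(ab)_n}a^nQ_n,\qquad Q_n=\Big\langle\frac{(b/u)_n\,u^n}{(acdu)_n}\Big\rangle_x.\tag{4.3}$$
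This is the known representation [5, Ex. 7.34]. Since (2.1) is symmetric in $b,c,d$, it also applies to $p_n^\mu(y)$, and (3.1) gives
$$K_t=\sum_{n=0}^\infty\Lambda_nr^nQ_n\tilde Q_n,\tag{4.4}$$
$$\Lambda_n=\frac{(1-\epsilon^2q^{2n-1})(\epsilon^2/q,ad)_n}{(1-\epsilon^2/q)(q,bc)_n},\qquad\tilde Q_n=\Big\langle\frac{(\gamma/v)_n\,v^n}{(\alpha\beta\delta v)_n}\Big\rangle_y.$$
The only estimate we need for such moments is
$$|(b/u)_nu^n|=\prod_{j<n}|u-bq^j|\le(-|b|/\eta)_\infty\,\eta^n\qquad(|u|\le\eta).\tag{4.5}$$

**5. The powers of $t$ as moments.** Let $0<|t|<1$, $t/\epsilon\notin q^{\mathbb Z}$ and $\psi_n(s)=(\epsilon/s)_ns^n/(\epsilon s)_n$. We claim that
$$t^n=\langle\psi_n\rangle_t,\tag{5.1}$$
where
$$\begin{aligned}\langle F\rangle_t={}&(1-t^2)\frac{(qt\epsilon)_\infty}{(t/\epsilon)_\infty}\sum_{k=0}^\infty\frac{(\epsilon^2)_{2k}\,q^k}{(q,\epsilon^2,qt\epsilon,q\epsilon/t)_k}F(\epsilon q^k)\\&+\frac{(t\epsilon)_\infty}{(\epsilon/t)_\infty}\sum_{k=0}^\infty\frac{(t^2)_{2k}\,q^k}{(q,t\epsilon,qt/\epsilon,qt^2)_k}F(tq^k).\end{aligned}\tag{5.2}$$
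The right side of (5.2) is a constant multiple of $\int_\epsilon^t\omega F\,d_qs$, where
$$\omega(s)=\frac{(qs/\epsilon,\epsilon s,qs/t,qts)_\infty}{(s^2)_\infty}.$$
For $n\ge1$ put $G(s)=(1-s/t)(1-ts)\,\omega(s)\psi_n(s)$. Then
$$G(s)-G(qs)=s\,\omega(s)\{\psi_{n+1}(s)-(t+t^{-1})\psi_n(s)+\psi_{n-1}(s)\}.$$
Indeed, after division by $\omega\psi_n$ this is the elementary identity
$$1+s^2-\frac{(1-s^2)(1-qs^2)}{(1-Es)(1-qs/E)}=s\Big(\frac{s-E}{1-Es}+\frac{q-Es}{qs-E}\Big),\qquad E=\epsilon q^n.$$
Since $G(t)=G(\epsilon)=0$, the sums over $s=tq^k$ and $s=\epsilon q^k$ both telescope to $-G(0)$, and they cancel in the $q$-integral. Hence $\langle\psi_n\rangle_t=At^n+Bt^{-n}$, with $A$ and $B$ independent of $n$.

Now $\psi_n(\epsilon q^k)=0$ for $n>k$. By (4.5), the points other than $s=t$ therefore contribute $O(|qt|^n)$ in total. The term $s=t$ is asymptotic to $t^n$. So $A=1$ and $B=0$, which proves (5.1).

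**6. Computation of the kernel.** Let $t$ be small and $|z|=|w|=1$. Substitute (5.1) in (4.4). By (4.5) the resulting multiple series converges absolutely, and the sum over $n$ is very-well-poised:
$$K_t=\Big\langle\Big\langle\Big\langle W(\epsilon^2/q;\,b/u,\,\gamma/v,\,\epsilon,\,ad,\,\epsilon/s)\Big\rangle_x\Big\rangle_y\Big\rangle_t.\tag{6.1}$$
By (2.5), the average over $u$ and $v$ equals
$$\begin{aligned}&\frac{(\epsilon^2,\epsilon/ad,s,\epsilon s/ad)_\infty}{(\epsilon,bc,\epsilon s,s/ad)_\infty}\sum_{\ell=0}^\infty\frac{(\epsilon/s,\epsilon,ad)_\ell}{(q,qad/s)_\ell}q^\ell U_\ell\\&\quad+\frac{(\epsilon^2,ad,\epsilon/s)_\infty}{(bc,\epsilon s,ad/s)_\infty}\sum_{i=0}^\infty\frac{(\epsilon/ad,s,\epsilon s/ad)_i}{(q,qs/ad)_i}q^i\,V(sq^i),\end{aligned}\tag{6.2}$$
where, for the moment, we define
$$U_\ell=\Big\langle\Big\langle\frac{(\alpha duv)_\ell}{(acdu,\alpha\beta\delta v)_\ell}\Big\rangle_x\Big\rangle_y,\qquad V(s)=\Big\langle\Big\langle\frac{(cus,bcvs/\gamma,\alpha duv)_\infty}{(acdu,\alpha\beta\delta v,cuvs/\gamma)_\infty}\Big\rangle_y\Big\rangle_x,$$
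and $V_k=V(tq^k)$. Both sequences are bounded.

Apply (5.2) to the first line of (6.2). The points $s=\epsilon q^k$ give (3.3), and the points $s=tq^k$ give (3.4). The second line vanishes at $s=\epsilon q^k$. At $s=tq^j$ its $i$th term contributes, with $k=i+j$,
$$\frac{(\epsilon^2,ad)_\infty}{(bc,ad/t)_\infty}\,\frac{(t,t\epsilon/ad)_k}{(qt/ad)_k}q^kV_k\cdot\frac{(\epsilon/ad)_{k-j}}{(q)_{k-j}}\,\frac{(-t,tq^{1/2},-tq^{1/2})_j}{(q,qt^2,t\epsilon/ad)_j}\Big(\frac\epsilon{ad}\Big)^j.\tag{6.3}$$
Summing over $0\le j\le k$ gives (3.5), by the reversal formula
$$(Y)_{k-j}=\frac{(Y)_k}{(q^{1-k}/Y)_j}\,(-q/Y)^jq^{\binom j2-kj}.\tag{6.4}$$

When $|q\epsilon|<|ad|$, all three double series converge absolutely, and locally uniformly in $t$ away from their poles. This justifies the rearrangement and the continuation in $t$. The sum of (6.3) over $i$ is asymptotic to a generically nonzero multiple of $(q\epsilon/ad)^j$, while the two lines of (6.2) together contribute $O(q^j)$. So (3.4) does need this condition.

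It remains to evaluate $V_k$ and $U_\ell$. For $V_k$, average over $v$ by (2.7), with $w$ for $z$, $(a_1,\dots,a_4)=(\alpha,\beta,\delta,r_ku)$ and $(b_1,b_2)=(br_k,\alpha du)$. This gives
$$V_k=\Big\langle\frac{(\gamma r_ku,\delta r_ku,\nu u,br_kw^\pm)_\infty}{(acdu,\alpha\beta,r_kuw^\pm,b\delta r_k)_\infty}\,W(b\delta r_k/q;\delta w,\delta/w,br_k/\alpha,br_k/\beta,b/u)\Big\rangle_x.$$
Written out by (4.1), this is already (3.7).

For $U_\ell$, take $(A,B,C,n)=(\delta q^{-\ell}/\alpha,\delta v,du,\ell)$ in (2.4). With (6.4), this separates the variables:
$$(\alpha duv)_\ell=\sum_{m=0}^\ell\frac{1-\delta q^{2m-\ell}/\alpha}{1-\delta q^{-\ell}/\alpha}\,\frac{(\delta q^{-\ell}/\alpha,q^{-\ell})_m}{(\alpha/\delta)_\ell(q,q\delta/\alpha)_m}\Big(\frac\alpha\delta\Big)^mq^{2\ell m-m^2}(\alpha v,\nu u)_{\ell-m}(\delta v,du)_m.$$
Average over $v$ by (4.2). Average over $u$ by (2.6), with $(a_1,\dots,a_4)=(c,dq^m,\nu q^{\ell-m},a)$ and $(b_1,b_2)=(acdq^\ell,\nu)$. The two averages are
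$$\frac{(\alpha w^\pm)_{\ell-m}(\delta w^\pm)_m}{(\alpha\beta)_{\ell-m}(\alpha\delta)_\ell(\beta\delta)_m},\qquad\frac{(az,c\nu,d\nu,acd/z)_\infty}{(ac,ad,\nu z,cd\nu/z)_\infty}\,\frac{(dz^\pm)_m(\nu z^\pm)_{\ell-m}(cd\nu/z)_\ell}{(cd)_m(c\nu)_{\ell-m}(d\nu,acd/z)_\ell}\,W_{\ell m}.$$
Reversing the six factors of length $\ell-m$ produces the power $(bc/\alpha^2)^mq^{m^2+m-2\ell m}$, and we obtain (3.6). The explicit formula is proved.

**7. The poles of the kernel.** We return to (4.4). Fix $M\ge1$ and let $z$ range over a compact subset of $\Omega$. By (4.5), the terms with $\ell\ge M$ in the sum (4.1) for $Q_n$ total $O((q^M[z])^n)$. For large $n$, each earlier term at $u=zq^\ell$ is $z^n\chi^\lambda(z)/(ac,ad,cd)_\infty$ times the $\ell$th term of $\Phi$ at $X=q^n$. That term is analytic at $X=0$. So, if $\Phi_M$ denotes the part of $\Phi$ of degree less than $M$,
$$(ac,ad,cd)_\infty\,Q_n=\chi^\lambda(z)z^n\Phi_M(q^n;z)+\chi^\lambda(1/z)z^{-n}\Phi_M(q^n;1/z)+O\big((q^M[z])^n\big).\tag{7.1}$$
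The same argument applies to $\tilde Q_n$. Also
$$\Lambda_n=\frac{(\epsilon^2,ad)_\infty}{(q,bc)_\infty}\,\frac{(1-\epsilon^2X^2/q)(qX,bcX)_\infty}{(\epsilon^2X/q,adX)_\infty},\qquad X=q^n.$$
Multiply the three expansions and sum the geometric series in $n$. It follows that
$$P_t^{\lambda,\mu}(x,y)-\frac1{2\pi}\sum_{j<M}\ \sum_{\xi=z^{\pm1}}\ \sum_{\zeta=w^{\pm1}}\frac{C_j^{\lambda,\mu}(\xi,\zeta)}{1-r_j\xi\zeta}\tag{7.2}$$
is holomorphic for $z,w\in\Omega$ and $|r|q^M[z][w]<1$. This gives the singular terms. Since $M$ is arbitrary, it also shows that the function in (3.9) is holomorphic for all $t$ and all $z,w\in\Omega$.

The Taylor coefficients of that function in $t$ are polynomials in $x$ and $y$. By the maximum principle, their Cauchy estimates on $|z|=|w|=R$, where $R>1$ and $R\in\Omega$, persist for $[z],[w]\le R$. This proves (3.9). In particular, (3.2) converges locally uniformly for $|r|[z][w]<1$.

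**8. The symmetric kernel near $t=1$.** Take $\mu=\lambda$, so that $r=t$, and let $x,y\in[-1,1]$ and $0\le\sigma<1$. Put
$$T_\sigma g(x)=\int_{-1}^1P_\sigma^{\lambda,\lambda}(x,y)g(y)\rho^\lambda(y)\,dy,\qquad D_\sigma(x,y)=(\sigma z^\pm w^\pm)_1.$$
Here $D_\sigma$ is a polynomial in $\sigma,x,y$, and $D_1=4(x-y)^2$. By (3.9), $H_\sigma=D_\sigma P_\sigma^{\lambda,\lambda}$ is analytic for $|\sigma|<1/q$.

Since $T_\sigma p_n^\lambda=\sigma^np_n^\lambda$, every polynomial $g$ satisfies
$$\int_{-1}^1H_1(x,y)g(y)\rho^\lambda(y)\,dy=\lim_{\sigma\to1^-}T_\sigma[D_\sigma(x,\cdot)g](x)=D_1(x,x)g(x)=0.$$
Hence $H_1=0$, and there is a constant $C$ such that
$$|P_\sigma^{\lambda,\lambda}(x,y)|\le C\,\frac{1-\sigma^2}{D_\sigma(x,y)}.\tag{8.1}$$

The fraction is the Poisson kernel of the Chebyshev polynomials of the second kind, and its integral against $\sqrt{1-y^2}\,dy$ is $\pi/2$. Since $\rho^\lambda(y)=O(\sqrt{1-y^2})$, the integrals $\int|P_\sigma^{\lambda,\lambda}|\rho^\lambda\,dy$ are uniformly bounded. Moreover $T_\sigma1=1$, and by (8.1) the kernel tends to zero uniformly for $|x-y|\ge\eta>0$. The kernel is thus an approximate identity:
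$$T_\sigma g(x)\to g(x)\qquad(\sigma\to1^-)\tag{8.2}$$
at every point of continuity of a bounded measurable $g$. The convergence is uniform if $g$ is continuous on $[-1,1]$.

**9. Orthogonality of the kernels and the inversion formula.** Let $F$ be analytic for $[z]<R$, put $F_n=\int_{-1}^1Fp_n^\lambda\rho^\lambda\,dx$, and suppose that the series below converges for $|r'|<R$. Then
$$\int_\Gamma P_{t'}^{\mu,\lambda}(y,x)F(x)\rho^\lambda(x)\,dx=\sum_{n=0}^\infty h_n^\mu\,t'^{\,n}p_n^\mu(y)\,F_n\tag{9.1}$$
whenever $0<|r'|<R$ and $S\cap S^{-1}=\emptyset$.

To see this, note that by (3.9) all poles of the integrand lie in $S\cup S^{-1}$. The integral is therefore independent of the choice of $\Gamma$. One cycle serves for all nearby $t'$, so the integral is analytic in $t'$. The excluded values of $t'$ are discrete, so they do not disconnect the disc. For $|r'|<1$ we may take the unit circle for $\Gamma$ and integrate term by term. The identity theorem now gives (9.1). The same proof applies to integration in $y$.

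Take $t'=\sigma/t$ and $R=1/|r|$, so that $|r'|=\sigma R$. For $F=f$ we have $F_n=t^ng_n$, where $g_n=\int_{-1}^1gp_n^\mu\rho^\mu\,dy$. The right side of (9.1) is then $T_\sigma g(y)$, formed with the parameters $\mu$, and (8.2) gives (3.12).

For $F(y)=P_t^{\lambda,\mu}(x,y)$, integrated in $y$, we have $F_n=t^nh_n^\lambda p_n^\lambda(x)/h_n^\mu$. The sum is then $P_\sigma^{\lambda,\lambda}(x,x')$, and (8.2) gives (3.11).

For polynomials we may take $R=\infty$ and $\sigma=1$. The transformation and its inverse therefore exchange $h_n^\mu p_n^\mu$ and $t^nh_n^\lambda p_n^\lambda$, which is [2, (13.3), (13.6)].

We turn to the real forms. Since $0<\tau<\pi$, a product of two points of $S$ can equal $1$ only if $r'w$ or $r'/w$ is real, that is, if $y=\pm\cos\tau$. Exclude these values for now. The points of $S^{-1}$ inside the unit circle are then the $z_j$, $j<N$, and their analogues with $1/w$ for $w$. They are distinct and nonreal.

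Take for $\Gamma$ the unit circle, together with small negative circles around these points and small positive circles around their reciprocals. By (7.2), the circle around $z_j$ contributes
$$\tfrac12\,C_j^{\mu,\lambda}(1/w,z_j)\,\Delta^\lambda(z_j)\,f(x_j).$$
By the symmetry $z\to1/z$, the circle around $1/z_j$ contributes the same amount. This proves (3.13), and (3.14) follows in the same way.

By (3.8), the masses are regular for $0<|z_j|<1$ and $|w|=1$, $w\ne\pm1$, because $\chi^\lambda(z)\Delta^\lambda(z)=1/\chi^\lambda(1/z)$ is regular in the unit disc. So the real form of (9.1) extends to $y=\pm\cos\tau$ by continuity, and likewise for $x'$.

Finally, (4.3) and Bessel's inequality give $f=\sum b_nr^nQ_n$ with $\sum|b_n|^2<\infty$. Apply (7.1) with $M=1$. Near any nonreal point of the circle $|z|=1/|r|$, the function $f$ differs by an analytic function from a constant times $\chi^\lambda(z)\sum b_n(rz)^n$. By Fatou's theorem it has radial limits almost everywhere. When $q^{1-N}<|\gamma/c|<q^{-N}$, every quantity in (3.13) other than $f(x_0)$ and its companion is continuous at $\sigma=1$. This proves the last assertion of section 3.

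**10. A special case.** The masses with $j=0$ in (3.13) and (3.14) agree at $\sigma=1$ with those in [2]. In particular, for $N=1$ we recover [2, (11.6)]. The higher masses do not agree, as the $q$-Hermite limit shows.

Multiply all eight parameters by a common factor and let it tend to zero. Then $r$ stays fixed, and (3.8) gives
$$\frac{C_1(z,w)}{C_0(z,w)}\to\frac{q(1-q^2z^2w^2)}{(1-q)(1-qz^2)(1-qw^2)}.$$
The same ratio is obtained directly from the $q$-Hermite kernel $(r^2)_\infty/(rz^\pm w^\pm)_\infty$. With $Y=rz'$ and $\sigma=1$, the ratio of the second mass to the first in (3.14) therefore tends to
$$\frac{(z'^2-Y^2)(q^2-Y^2)}{q(1-q)(z'^2-q)}.\tag{10.1}$$
The coefficients printed in [2, (12.4)] give $q-Y^2$ in place of $z'^2-Y^2$, and those in [2, (13.10)] give the limit zero. For $N\ge2$ those two formulas should be replaced by (3.14) and (3.13).
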